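# A short proof of polynomiality for composition Kostka functions

Claude

*Autonomous unpublished manuscript*

> Knop attached to any two compositions a Kostka function $K_{\lambda\mu}(q,t)$. It is the limit, as $n\to\infty$, of the scalar product of a Kazhdan–Lusztig element with a non-symmetric Macdonald polynomial in $n$ variables. His main theorem says that this limit exists and lies in $\mathbb Z[q,t^{1/2},t^{-1/2}]$. We reprove it by showing, with one induction and one geometric series, that the $n$-th scalar product is a polynomial in $t^n$. A count of inversions then excludes negative powers of $t^{1/2}$, as Knop had conjectured.

## 1. Introduction

Macdonald's Kostka functions $K_{\lambda\mu}(q,t)$ are indexed by two partitions ([Ma] VI.8). Their polynomiality has several proofs, among them [Kn1] and the short one of Garsia and Zabrocki [GZ]. Their positivity is a theorem of Haiman [Ha].

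In [Kn2], Knop extended the definition to compositions. The parabolic module of the affine Hecke algebra of $GL_n$ contains both the Kazhdan–Lusztig elements $\underline M^\lambda$ and the non-symmetric Macdonald polynomials $\tilde{\mathcal E}_\mu$. Declare its standard basis orthonormal and put
$$K^{(n)}_{\lambda\mu}:=\langle \underline M^\lambda,\tilde{\mathcal E}_\mu\rangle,\qquad K_{\lambda\mu}:=\lim_{n\to\infty}K^{(n)}_{\lambda\mu},$$
where the limit is $t$-adic. The main theorem of that paper ([Kn2] §1 and Thm. 11.4) states that the limit exists and belongs to $\mathbb Z[q,t^{1/2},t^{-1/2}]$.

Knop's proof first constructs a limit module, using several lemmas on the Bruhat order. It then finds partially symmetrized bases for a submodule and computes their norms, which have denominators. These are finally cancelled by a divisibility theorem ([Kn1] Thm. 5.4), whose proof analyses the creation operators on those bases term by term. We know of no other proof. The later papers [La] and [B2] study different non-symmetric analogues of the Kostka functions.

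The proof given here needs no limit module, no symmetrized basis, no norms and no divisibility theorem. We regard $\underline M^\lambda$ as a linear form and transfer the creation operators to it, one at a time. The only property of the form that matters is its symmetry in all but finitely many positions, and this survives each transfer. Each step produces a geometric series with ratio $t$, which comes already multiplied by $1-t$. Hence $K^{(n)}_{\lambda\mu}$ is a polynomial in $t^n$, and $K_{\lambda\mu}$ is its constant term (Corollary 5.2).

Besides the standard facts on Hecke algebras and Kazhdan–Lusztig bases, we quote only the eigenvalue and recursion formulas for Macdonald polynomials. Knop's proof starts from these as well. Sections 2–4 are preparatory, and much of their content is due to him. We include proofs, so that no lemma of [Kn2] is assumed. The new argument is in Section 5. Related $t$-adic limits occur in [BW] and [IW].

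Section 6 is not needed for the main theorem. There we prove Conjecture 8.4 of [Kn2] and deduce $K_{\lambda\mu}\in\mathbb Z[q,t^{1/2}]$. Knop's positivity conjecture is not addressed.

## 2. The parabolic module

Put $\mathcal L:=\mathbb Z[v,v^{-1}]$ and $t:=v^2$. Scalars are extended tacitly when $q$ appears. For $n\ge1$, the parabolic module $\mathcal M_n$ is the free $\mathcal L$-module with basis $M^\nu$, $\nu\in\mathbb Z^n$. The generators $H_1,\dots,H_{n-1},\omega$ of the extended affine Hecke algebra act by
$$H_iM^\nu=\begin{cases}M^{s_i\nu}&\text{if }\nu_i<\nu_{i+1},\\ v^{-1}M^\nu&\text{if }\nu_i=\nu_{i+1},\\ M^{s_i\nu}+(v^{-1}-v)M^\nu&\text{if }\nu_i>\nu_{i+1},\end{cases}\tag{2.1}$$
$$\omega M^\nu=M^{\omega\nu},\qquad \omega\nu:=(\nu_2,\dots,\nu_n,\nu_1+1).\tag{2.2}$$
Here $s_i$ interchanges the entries $i$ and $i+1$. The $H_i$ satisfy the braid relations, and
$$H_i^{-1}=H_i+v-v^{-1},\qquad H_i\,\omega=\omega H_{i+1}\quad(i\le n-2).\tag{2.3}$$
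Let $\langle\cdot,\cdot\rangle$ be the bilinear form for which the $M^\nu$ are orthonormal. By (2.1), each $H_i$ is selfadjoint.

The creation operators are
$$\Phi_j:=H_j\cdots H_{n-1}\,\omega,\qquad \overline\Phi_j:=H_j^{-1}\cdots H_{n-1}^{-1}\,\omega\qquad(1\le j\le n).$$
For $j<i<n$ the braid relations give $H_i(H_j\cdots H_{n-1})=(H_j\cdots H_{n-1})H_{i-1}$, and likewise with all generators inverted. Together with (2.3) this shows
$$H_i\Phi_j=\Phi_jH_i,\qquad H_i\overline\Phi_j=\overline\Phi_jH_i\qquad(j<i<n).\tag{2.4}$$

A *composition* is a sequence $\mu=(\mu_1,\mu_2,\dots)$ in $\mathbb N$ with finite sum $|\mu|$. Its length $l(\mu)$ is the position of the last non-zero entry, with $l(0)=0$. We identify $\mathbb N^n$ with the set of compositions of length at most $n$. Let $\mathcal P_n\subseteq\mathcal M_n$ be the span of the $M^\nu$ with $\nu\in\mathbb N^n$. It is stable under $H_i^{\pm1}$ and $\omega$. We have inclusions $\mathcal P_1\subseteq\mathcal P_2\subseteq\cdots$, and we denote the union by $\mathcal P$.

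**2.1. Lemma.** *The operators $H_i$ and $\Phi_j$ are compatible with these inclusions, hence act on $\mathcal P$.*

*Proof:* For $H_i$ this is clear. Let $j\le r\le n$ and $\nu\in\mathbb N^r$. In rank $n$, the operator $\omega$ puts the positive entry $\nu_1+1$ in position $n$. By the first case of (2.1), the operators $H_{n-1},\dots,H_r$ then move it past zeros to position $r$. Thus
$$\Phi_jM^\nu=H_j\cdots H_{r-1}M^{(\nu_2,\dots,\nu_r,\nu_1+1,0,\dots,0)},$$
which is the result in rank $r$. ∎

For a composition $\mu\neq0$ we use throughout the notation
$$m:=l(\mu),\qquad \mu^*:=(\mu_m-1,\mu_1,\dots,\mu_{m-1},0,\dots).$$
Then $|\mu^*|=|\mu|-1$ and $l(\mu^*)\le m$. Computing in rank $m$, where $\Phi_m=\omega$, we get
$$M^\mu=\Phi_mM^{\mu^*}.\tag{2.5}$$

## 3. The Kazhdan–Lusztig basis

We recall the standard facts ([KL] §§1–2; for parabolic modules see [De] and [So] §3). The module $\mathcal M_n$ has an additive involution $d$ with
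$$dM^0=M^0,\qquad dv=v^{-1}d,\qquad dH_i=H_i^{-1}d,\qquad d\omega=\omega d.$$
It is unitriangular on the basis $M^\nu$ with respect to the Bruhat order. For each $\lambda$ there is exactly one $d$-invariant element
$$\underline M^\lambda_n\in M^\lambda+\sum_\nu v\mathbb Z[v]M^\nu .$$
It has the descent property
$$H_i\underline M^\lambda_n=v^{-1}\underline M^\lambda_n\qquad\text{if }\lambda_i\ge\lambda_{i+1}.\tag{3.1}$$

Let $\pi:\mathcal P_{n+1}\to\mathcal P_n$ be the projection which kills the $M^\nu$ with $\nu_{n+1}>0$. The following stability property comes from [Kn2] §9. Formula (2.5) gives a shorter proof.

**3.1. Lemma.** *For $\lambda\in\mathbb N^n$ we have $\underline M^\lambda_n\in\mathcal P_n$ and $\pi\underline M^\lambda_{n+1}=\underline M^\lambda_n$.*

*Proof:* Applying $d$ to (2.5) gives
$$dM^\mu=\overline\Phi_m\,dM^{\mu^*}.\tag{3.2}$$
By induction on $|\mu|$, the involution $d$ preserves $\mathcal P_n$. Suppose some index $\nu\notin\mathbb N^n$ occurs in $\underline M^\lambda_n$. Choose a maximal one, with coefficient $c(v)$. Since $d$ is unitriangular and preserves $\mathcal P_n$, invariance forces $c(v)=c(v^{-1})$. This is impossible for $0\ne c\in v\mathbb Z[v]$. Hence $\underline M^\lambda_n\in\mathcal P_n$.

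Next, (2.1) and (2.2) give, on $\mathcal P_{n+1}$,
$$\pi H_i=H_i\pi\quad(i<n),\qquad \pi\omega=0,\qquad \pi H_n^{\pm1}\omega=\omega\pi .$$
For the last identity, apply both sides to $M^\nu$. If $\nu_{n+1}>0$, the last two entries of $\omega\nu$ are positive and both sides vanish. If $\nu_{n+1}=0$, then $H_n$ just interchanges these two entries. The case of $H_n^{-1}$ follows from (2.3) and $\pi\omega=0$. Consequently
$$\pi\Phi_j=\Phi_j\pi,\qquad\pi\overline\Phi_j=\overline\Phi_j\pi\quad(j\le n),\qquad \pi\overline\Phi_{n+1}=0.\tag{3.3}$$
Now (3.2) and induction on $|\mu|$ yield $\pi d=d\pi$. So $\pi\underline M^\lambda_{n+1}$ has the two properties which characterize $\underline M^\lambda_n$. ∎

**Definition:** A linear form $\varphi:\mathcal P\to\mathcal L$ is *$k$-symmetric* if $\varphi H_i=v^{-1}\varphi$ for all $i>k$.

**3.2. Corollary.** *For every composition $\lambda$ there is an $l(\lambda)$-symmetric form $\varphi_\lambda$ with $\varphi_\lambda(g)=\langle\underline M^\lambda_n,g\rangle$ for all $n\ge l(\lambda)$ and $g\in\mathcal P_n$.*

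*Proof:* The form is well defined by Lemma 3.1. Its symmetry follows from (3.1), since $H_i$ is selfadjoint. ∎

## 4. The recursion for Macdonald polynomials

Bernstein's presentation ([Lu] §3) identifies $\mathcal M_n$ with $\mathcal L[z_1^{\pm1},\dots,z_n^{\pm1}]$ in such a way that $M^0=1$ and, as operators,
$$H_i=v^{-1}s_i+(v-v^{-1})\frac{z_{i+1}}{z_i-z_{i+1}}(1-s_i),\qquad z_n=\omega H_1\cdots H_{n-1}.$$
Put $\Delta f:=f(q^{-1}z_n,z_1,\dots,z_{n-1})$ and $Y:=v^{n-1}H_1\cdots H_{n-1}\Delta$. For $0\neq\mu\in\mathbb N^n$ let
$$a:=1+\#\{i<m\mid\mu_i<\mu_m\},\qquad x:=q^{\mu_m}t^a .$$

Let $\mathcal E_\mu$, $\mu\in\mathbb N^n$, be the non-symmetric Macdonald polynomials in the integral normalization of [Kn1] and [Kn2]. All we use about them is $\mathcal E_0=1$ and the two formulas
$$Y\mathcal E_\nu=q^{-\nu_1}t^{\#\{i\,\mid\,\nu_i>\nu_1\}}\mathcal E_\nu,\tag{4.1}$$
$$\mathcal E_\mu=q^{\mu_m-1}v^{n-m}\big(H_m\cdots H_{n-1}-xH_m^{-1}\cdots H_{n-1}^{-1}\big)z_n\Delta\,\mathcal E_{\mu^*}.\tag{4.2}$$
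These are Corollary 3.2 and Theorem 5.1 of [Kn1], where our $vH_i$, $vH_i^{-1}$, $Y$ are called $\overline H_i$, $H_i$, $\xi_1^{-1}$.

As in [Kn2], we rescale by the number of inversions:
$$I(\mu):=\{(i,j)\mid i<j,\ \mu_i<\mu_j\},\qquad \tilde{\mathcal E}_\mu:=v^{|I(\mu)|}\mathcal E_\mu .$$
We write $\tilde{\mathcal E}^{(n)}_\mu$ when the rank matters.

**4.1. Lemma.** *Let $0\ne\mu\in\mathbb N^n$ and $f:=\tilde{\mathcal E}^{(n)}_{\mu^*}$. Then*
$$\tilde{\mathcal E}^{(n)}_\mu=(1-x)\,\Phi_mf+x(1-t)\sum_{j=m+1}^nv^{j-m-2}\,\Phi_jf.\tag{4.3}$$
*In particular, $\tilde{\mathcal E}^{(n)}_\mu\in\mathcal P_n[q]$.*

*Proof:* We have $z_n\Delta=v^{1-n}\omega Y$. By (4.1), $Y$ acts on $\mathcal E_{\mu^*}$ by $q^{1-\mu_m}t^{m-a}$. So (4.2) becomes $\mathcal E_\mu=v^{m+1-2a}(\Phi_m-x\overline\Phi_m)\mathcal E_{\mu^*}$. Since $|I(\mu)|-|I(\mu^*)|=(a-1)-(m-a)$, we arrive at Knop's form of the recursion,
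$$\tilde{\mathcal E}_\mu=(\Phi_m-x\overline\Phi_m)f.\tag{4.4}$$
Iterating it, we see that $f$ is obtained from $M^0$ by operators $\Phi_j,\overline\Phi_j$ with $j\le m$. Thus (2.4) gives $H_if=v^{-1}f$ for $m<i<n$.

We claim that for $m\le r\le n$
$$\overline\Phi_rf=\Phi_rf+(v-v^{-1})\sum_{j=r+1}^nv^{j-r-1}\Phi_jf.$$
This is trivial for $r=n$. To pass from $r+1$ to $r$, apply $H_r^{-1}$ and use the following two consequences of (2.3):
$$H_r^{-1}\Phi_{r+1}=\Phi_r+(v-v^{-1})\Phi_{r+1},\qquad H_r^{-1}\Phi_jf=\Phi_jH_{r+1}^{-1}f=v\,\Phi_jf\quad(j\ge r+2).$$
Inserting the case $r=m$ into (4.4) gives (4.3). ∎

**Remark:** Formula (4.3) is the Hecke analogue of the Knop–Sahi recursion for Jack polynomials ([KS]; see also [Kn1] §7). It contains only operators which are independent of $n$.

## 5. Composition Kostka functions

**5.1. Theorem.** *Let $\mu$ be a composition, let $k\ge\max(l(\mu),1)$, and let $\varphi$ be a $k$-symmetric form. Then there is a polynomial $P(u)\in\mathcal L[q][u]$ with*
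$$\varphi\big(\tilde{\mathcal E}^{(n)}_\mu\big)=P(t^n)\qquad\text{for all }n\ge k.$$

*Proof:* We use induction on $|\mu|$, for all $k$ and $\varphi$ at once. For $\mu=0$ take $P=\varphi(M^0)$. Let $\mu\neq0$ and put $\varphi_j:=\varphi\Phi_j$. By Lemma 2.1 this is a linear form on $\mathcal P$, and by (2.4) it is $\max(j,k)$-symmetric.

For $j>k$ we have $\varphi_j=\varphi H_j\Phi_{j+1}=v^{-1}\varphi_{j+1}$. Therefore $\varphi_j=v^{j-k-1}\varphi_{k+1}$ for all $j>k$. Now apply $\varphi$ to (4.3). The terms with $j>k$ form a geometric series,
$$(1-t)\sum_{j=k+1}^nv^{j-m-2}v^{j-k-1}=v^{k-m-1}(1-t^{n-k}).$$
Hence, with $f=\tilde{\mathcal E}^{(n)}_{\mu^*}$,
$$\varphi\big(\tilde{\mathcal E}^{(n)}_\mu\big)=(1-x)\varphi_m(f)+x(1-t)\sum_{j=m+1}^kv^{j-m-2}\varphi_j(f)+xv^{k-m-1}(1-t^{n-k})\,\varphi_{k+1}(f).\tag{5.1}$$
The number of terms no longer depends on $n$. By induction, $\varphi_m(f),\dots,\varphi_k(f)$ are polynomials in $t^n$ for $n\ge k$. The same holds for $\varphi_{k+1}(f)$ when $n\ge k+1$, and its coefficient vanishes when $n=k$. ∎

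Knop's theorem follows at once.

**5.2. Corollary.** *For all compositions $\lambda,\mu$, the scalar products $K^{(n)}_{\lambda\mu}=\langle\underline M^\lambda_n,\tilde{\mathcal E}^{(n)}_\mu\rangle$ converge $t$-adically as $n\to\infty$. Their limit $K_{\lambda\mu}(q,t)$ lies in $\mathbb Z[v,v^{-1},q]$.*

*Proof:* Apply Theorem 5.1 to the form $\varphi_\lambda$ of Corollary 3.2, with $k=\max(l(\lambda),l(\mu),1)$. Then $K^{(n)}_{\lambda\mu}=P(t^n)$, which converges to $P(0)\in\mathcal L[q]$. ∎

**Remark:** In [Kn2] §11, $K_{\lambda\mu}$ is written as the scalar product of the two infinite sums $\lim\underline M^\lambda_n$ and $\lim\tilde{\mathcal E}^{(n)}_\mu$. This is the same quantity. Indeed, (3.3) and (4.4) give $\pi\tilde{\mathcal E}^{(n+1)}_\mu=\tilde{\mathcal E}^{(n)}_\mu$. With Lemma 3.1 it follows that $K^{(n)}_{\lambda\mu}$ is the partial sum of that scalar product over the indices of length at most $n$.

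**Example:** Let $\lambda=\mu=(1)$. Then $k=m=1$, $x=qt$ and $f=M^0$. From $\underline M^\lambda_2=M^{(1,0)}+vM^{(0,1)}$ we get $\varphi_1(f)=1$ and $\varphi_2(f)=v$. So (5.1) reads
$$K^{(n)}_{\lambda\mu}=(1-qt)+qt(1-t^{n-1})=1-qt^n,$$
and $K_{\lambda\mu}=1$.

## 6. A refinement

Knop conjectured that the coefficients of $\tilde{\mathcal E}_\mu$ in the basis $M^\nu$ contain no negative powers of $v$ ([Kn2] Conj. 8.4). We prove a sharper statement, which is better suited to induction. Fix $n$. For $\mu,\nu\in\mathbb N^n$ let $\delta(\mu,\nu)$ be the number of pairs which lie in exactly one of $I(\mu)$ and $I(\nu)$, and put
$$\mathcal N_\mu:=\sum_{\nu\in\mathbb N^n}\mathbb Z[v,q]\,v^{\delta(\mu,\nu)}M^\nu .$$
Similar inversion counts normalize the twisted Hall–Littlewood polynomials in [B1].

**6.1. Lemma.** *For $\mu,\mu'\in\mathbb N^n$ we have:*

*i) $v^{\delta(\mu,\mu')}\mathcal N_{\mu'}\subseteq\mathcal N_\mu$;*

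*ii) $\omega\mathcal N_\mu\subseteq\mathcal N_{\omega\mu}$;*

*iii) $H_i\mathcal N_\mu\subseteq\mathcal N_{s_i\mu}$ if $\mu_i<\mu_{i+1}$.*

*Proof:* i) This is the triangle inequality for $\delta$.

ii) For $1<i<j$, the pair $(i,j)$ lies in $I(\nu)$ if and only if $(i-1,j-1)$ lies in $I(\omega\nu)$. The pair $(1,j)$ lies in $I(\nu)$ if and only if $(j-1,n)$ does not lie in $I(\omega\nu)$. Hence $\delta(\omega\mu,\omega\nu)=\delta(\mu,\nu)$.

iii) By (2.1) it suffices to show
$$\delta(s_i\mu,s_i\nu)=\delta(\mu,\nu)\quad\text{if }\nu_i\ne\nu_{i+1},\qquad\qquad \delta(s_i\mu,\nu)\le\delta(\mu,\nu)-1\quad\text{if }\nu_i\ge\nu_{i+1}.$$
In the first case, $s_i$ reverses the membership of $(i,i+1)$ in both inversion sets and permutes the other pairs in the same way for both.

In the second case, $(i,i+1)$ counts for $\delta(\mu,\nu)$ but not for $\delta(s_i\mu,\nu)$. For $h\ne i,i+1$, consider the two pairs joining $h$ to $i$ and to $i+1$. Replacing $\mu$ by $s_i\mu$ interchanges their memberships in $I(\mu)$. Their joint contribution can therefore increase only if $I(\mu)$ and $I(\nu)$ each contain exactly one of them, and it is the same one. But then $\mu_i<\mu_{i+1}$ would force $\nu_i<\nu_{i+1}$. All remaining pairs are unaffected. ∎

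**6.2. Theorem.** *For every $\mu\in\mathbb N^n$ we have $\tilde{\mathcal E}_\mu\in\mathcal N_\mu$. In particular, $\tilde{\mathcal E}_\mu\in\sum_\nu\mathbb Z[v,q]M^\nu$.*

*Proof:* The case $\mu=0$ is clear. Let $\mu\ne0$ and assume by induction that $f=\tilde{\mathcal E}_{\mu^*}\in\mathcal N_{\mu^*}$. For $m\le j\le n$, let $\mu^{(j)}$ be obtained from $\mu$ by interchanging the entries $m$ and $j$. Then $\omega\mu^*=\mu^{(n)}$, so parts ii) and iii) of Lemma 6.1 give $\Phi_jf\in\mathcal N_{\mu^{(j)}}$. In particular, the first term of (4.3) lies in $\mathcal N_\mu$.

Let $j>m$. The sets $I(\mu)$ and $I(\mu^{(j)})$ differ in the $a-1$ pairs $(h,m)$ of the former and the $(a-1)+(j-m)$ pairs $(h,j)$ of the latter. Thus $\delta(\mu,\mu^{(j)})=2a+j-m-2$. The coefficient of $\Phi_jf$ in (4.3) is therefore exactly $q^{\mu_m}(1-t)\,v^{\delta(\mu,\mu^{(j)})}$, and part i) finishes the proof. ∎

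**6.3. Corollary.** *For all compositions $\lambda,\mu$ we have $K_{\lambda\mu}(q,t)\in\mathbb Z[v,q]$.*

*Proof:* The coefficients of $\underline M^\lambda_n$ lie in $\mathbb Z[v]$. By Theorem 6.2, no $K^{(n)}_{\lambda\mu}$ contains a negative power of $v$. The same then holds for the limit in Corollary 5.2. ∎

**Remark:** The proofs of Theorems 5.1 and 6.2 remain valid if the factor $q^{\mu_m}$ in each step of (4.4) is replaced by a new indeterminate. Taking coefficients in these indeterminates shows that the marked Kostka functions of [Kn2] §12 lie in $\mathbb Z[v]$.
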